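\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\jrp}{\mathsf{JRP}}
\newcommand{\jrpd}{\mathsf{JRP}\text{-}\mathsf{D}}
\newcommand{\rjrp}{\mathsf{rJRP}}
\newcommand{\rjrpd}{\mathsf{rJRP}\text{-}\mathsf{D}}
\newcommand{\cjrp}{\mathsf{CJRP}}
\newcommand{\cjrpd}{\mathsf{CJRP}\text{-}\mathsf{D}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{An $(8/5+\eps)$-Approximation and Hardness of $1.445$\\ for Joint Replenishment with Outliers and Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{joint replenishment problem} ($\jrp$), orders for several item types are scheduled over a discrete time horizon so as to minimize ordering and holding costs. In its fairness-constrained version, demand points may be rejected, but the total rejected weight is limited in each of $C$ features. For constant $C$, the best approximation factor known was $2.86+\eps$, due to Suriyanarayana, Sivashankar, Gollapudi and Shmoys.

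We give a randomized $(8/5+\eps)$-approximation algorithm for every constant $C$. It allows arbitrary monotone holding costs and rejection penalties, and it meets every rejection limit exactly. The factor $8/5$ is lost only on the ordering costs. We also prove that it is NP-hard to achieve any factor below $1.4455\ldots$, even with one feature, unit weights, and deadlines in place of holding costs.

The algorithm solves a linear program that describes short windows of time almost exactly, and samples the windows independently. The main step is a rule that stitches the samples together without increasing the rejection probability of any demand point.
\end{abstract}

\section{Introduction}

An instance of the \emph{Joint Replenishment Problem} ($\jrp$) has timesteps $[T]$, item types $[N]$, and a set $D$ of demand points, each with an item type and a deadline. An order containing a set $S$ of item types costs $K_0+\sum_{i\in S}K_i$. A demand point can be served by any order that contains its item type and is placed no later than its deadline. It then pays a holding cost, which is larger for earlier orders. The case in which all holding costs are $0$ or $\infty$ is the problem \emph{with deadlines}, marked by the suffix $\mathsf{D}$.

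Suriyanarayana, Sivashankar, Gollapudi and Shmoys \cite{SSGS} introduced a version, $\cjrp$, in which some demand points may go unserved. Rejecting $d$ costs a penalty $p_d$ and uses up weight $w^c_d$ in each feature $c\in[C]$. The total rejected weight in feature $c$ may not exceed $R_c$. When the features are groups of customers, these limits prevent any one group from bearing too many rejections. The case of one feature and no penalties is the \emph{$\jrp$ with outliers}, $\rjrp$. For constant $C$, they gave a $(2.86+\eps)$-approximation for $\cjrp$ and a $(2.8+\eps)$-approximation for $\cjrpd$.

We improve both factors to $8/5+\eps$. Let $n$ be the length of the input, and let
\[
\Gamma=\min\Big\{\tfrac85\cdot\text{ordering cost}+\text{holding cost}+\text{penalties}\Big\}\le\tfrac85\,\opt,
\]
where the minimum is over all feasible solutions.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized algorithm for $\cjrp$ with running time $n^{O(C^3/\eps^{14})}$ that, on a feasible instance, always returns a feasible solution. With probability at least $1-2^{-n}$, this solution costs at most $(1+\eps)\Gamma$.
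\end{theorem}

Our second result shows that not much more is possible. Let $\alpha=1.4455\ldots$ be the positive solution of $\alpha=1+\alpha/(e^\alpha-1)$.

\begin{theorem}\label{thm:hard}
It is NP-hard to approximate $\rjrpd$ within any constant factor smaller than $\alpha$, even when all weights are $1$ and all item ordering costs are equal.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Setting & $\rjrpd$ & $\rjrp$ & $\cjrpd$ & $\cjrp$ & Hardness (all four)\\ \hline
Prior work & $2.8+\eps$ & $2.86+\eps$ & $2.8+\eps$ & $2.86+\eps$ & APX-hard\\ \hline
This paper & $1.6+\eps$ & $1.6+\eps$ & $1.6+\eps$ & $1.6+\eps$ & $1.4455$\\ \hline
\end{tabular}
\end{center}

We do not close the gap between $\alpha$ and $8/5$. Also, the algorithm of \cite{SSGS} is deterministic, and its running time has a better dependence on $\eps$.

For the classical $\jrp$, Levi, Roundy and Shmoys \cite{LRS} gave a $2$-approximation. Levi et al.\ \cite{LRSS} improved this to $1.8$, and Bienkowski et al.\ \cite{BBCJNS} to $1.791$. Theorem~\ref{thm:main} therefore gives a smaller factor than these algorithms, which allow no rejections. For $\jrpd$, Nonner and Souza \cite{NS} gave a $5/3$-approximation and proved APX-hardness, and Bienkowski et al.\ \cite{BBCD} gave a $1.574$-approximation.

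The fairness model comes from the colorful $k$-center problem \cite{BIPV}. For deletion-closed classes of set cover instances with an LP-based $\rho$-approximation, Chekuri et al.\ \cite{CQZ} obtain the factor $\frac{e}{e-1}(\rho+1)$ with outliers. Bajpai, Chekuri and Kulkarni \cite{BCK} extend this to a constant number of colors, losing a further factor $1+\eps$. These general bounds always exceed $3$.

As in \cite{SSGS}, we begin by guessing the most expensive parts of an optimal solution. We then solve an LP that is stronger than the standard one. In the spirit of the Sherali--Adams hierarchy \cite{SA}, it contains a distribution over order schedules for every interval of time with few orders. We cut the horizon into such windows and sample one schedule in each, together with a second schedule with probability $3/5$. Each item type uses at most one of the two samples, chosen according to how long it has waited since its last order. When it has waited too long, it also orders at a window boundary. We show that these extra orders cost at most $3/5$ of what the item type pays in the LP.

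This meets the rejection limits in expectation. A sparsification lemma then shows that a constant number of additional orders suffices to meet them exactly. Repairing an independent rounding with a constant number of additional elements is also the strategy of \cite{BCK}, where the constraints are submodular. Our lemma uses a bound on total influence instead.

\section{Problem Formulation}

\paragraph{The problem:} A demand point $d$ has an item type $i(d)$, a deadline $t(d)$, and holding costs $H^d_s\in[0,\infty]$ for $s\le t(d)$, non-increasing in $s$. Several demand points may share an item type and a deadline. All costs, penalties and weights are non-negative. A solution consists of a set $X\subseteq[T]$ of \emph{general orders}, a set $P^i\subseteq X$ of \emph{item orders} for each $i$, and a set of rejected demand points that respects the limits $R_c$. Every other demand point $d$ is served at some $s\in P^{i(d)}$ with $s\le t(d)$ and $H^d_s<\infty$. The ordering cost is $K_0|X|+\sum_iK_i|P^i|$.

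We assume that $1/\eps\ge8$ is an integer, and we prove the bound $(1+O(\eps))\Gamma$. The notation $O(\cdot)$ hides only absolute constants. A set \emph{hits} an interval $I$ if it intersects it. We write $y(I)=\sum_{s\in I}y_s$ and $u_+=\max(u,0)$.

\paragraph{Side information:} Fix a solution $\mathcal S^*$ attaining $\Gamma$, and let $\Lambda=\eps^2\Gamma/C$. An item type is \emph{expensive} if $K_i>\Lambda$, and \emph{cheap} otherwise. A demand point is \emph{special} if its holding cost in $\mathcal S^*$ exceeds $\Lambda$. We guess which input numbers exceed $\Lambda$, the at most $C/\eps^2$ item orders of expensive types in $\mathcal S^*$, and the at most $C/\eps^2$ special demand points. There are $n^{O(C/\eps^2)}$ guesses. The analysis concerns the correct one.

\subsubsection*{LP Formulation}

The variables $y_s$, $y^i_s$, $x^d_s$ and $r_d$ stand for a general order at $s$, an item order at $s$, service of $d$ at $s\le t(d)$, and rejection of $d$. We write $\bar x^d_s=\sum_{s'\ge s}x^d_{s'}$. The \emph{side constraints} are the following: $y^i$ is the indicator vector of the guessed orders if $i$ is expensive; $r_d=0$ if $d$ is special; and $x^d_s=0$ if $H^d_s=\infty$, or if $H^d_s>\Lambda$ and $d$ is not special.

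For each item type $i$ and interval $I$ we add a variable $z^i_I$, which stands for the event that $P^i$ hits $I$. Put
\[
L=1/\eps+1,\qquad k=L(L+2)/\eps .
\]
A \emph{schedule} on an interval $J$ is a tuple $(X,P^1,\dots,P^N)$ with $P^i\subseteq X\subseteq J$. It determines a $0/1$ vector $(y_s,y^i_s,z^i_I)_{s\in J,\,I\subseteq J,\,i\in[N]}$. Let $Q_J$ be the convex hull of
\begin{itemize}
\item the vectors of all schedules on $J$ with $|X|\le k$, and
\item the \emph{heavy} polytope $\{0\le y^i_s\le y_s\le1,\ \ 0\le z^i_I\le\min(1,y^i(I)),\ \ y(J)\ge k\}$.
\end{itemize}
Our relaxation has variables in $[0,1]$, includes the side constraints, and is otherwise as follows.
\begin{align*}
\text{minimize}\quad&\tfrac85\Big(K_0\,y([T])+\sum_iK_i\,y^i([T])\Big)+\sum_{d,s}H^d_sx^d_s+\sum_dp_dr_d\\
\text{subject to}\quad&r_d+\bar x^d_1=1,\qquad \bar x^d_s\le z^{i(d)}_{[s,t(d)]}\qquad\text{for all $d$ and $s\le t(d)$;}\\
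&\textstyle\sum_dw^c_dr_d\le R_c\qquad\text{for all $c$;}\\
&z^i_{I\cup I'}\le z^i_I+z^i_{I'}\qquad\text{for all $i$ and adjacent disjoint intervals $I,I'$;}\\
&(y_s,y^i_s,z^i_I)_{s\in J,\,I\subseteq J,\,i\in[N]}\in Q_J\qquad\text{for all intervals $J$.}
\end{align*}
The solution $\mathcal S^*$ is feasible, so the optimal value is at most $\Gamma$. Every feasible solution satisfies $y^i_s\le y_s$ and $z^i_I\le y^i(I)$.

The LP can be solved in time $n^{O(k)}$, since $Q_J$ has a disjunctive formulation \cite{Balas} of that size. It has a weight for each $X\subseteq J$ with $|X|\le k$, a division of this weight among the subsets of $X$ for each item type, and a copy of the heavy polytope scaled by the remaining weight.

\subsubsection*{Basic Tools}

\emph{Systematic sampling} from values $y_s\in[0,1]$ is the random shift used in \cite{LRSS}. Lay out consecutive segments of lengths $y_s$ on the real line, and select those that contain a point of a uniformly shifted copy of $\mathbb Z$. Each $s$ is selected with probability $y_s$. An interval $I$ receives $\lfloor y(I)\rfloor$ or $\lceil y(I)\rceil$ selections, so it is hit with probability $\min(1,y(I))$. There are at most $T+1$ outcomes.

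Given a finite chain of nested events, one independent uniform coin suffices to construct a uniform variable $U\in[0,1]$ such that each event $\mathcal E$ of the chain equals $\{U\le\Pr[\mathcal E]\}$ almost surely. We call $U$ the \emph{quantile} of the chain. The next lemma reduces holding costs to hitting probabilities, much like the ``shipping pace'' of \cite{BBCJNS}. For $\eta\in[0,1]$ let $h_\eta(u)=u+\eta u(1-u)$.

\begin{lemma}\label{lem:serve}
Suppose that $r_d+\bar x^d_1=1$, and that a random set $S$ of orders of type $i(d)$ hits each interval $[s,t(d)]$ with probability at least $h_\eta(\bar x^d_s)$. Then $d$ can be served with probability exactly $h_\eta(1-r_d)$, at expected holding cost at most $(1+\eta)\sum_sH^d_sx^d_s$, and never before the first $s$ with $x^d_s>0$. Moreover, $d$ is served if and only if $S$ hits a random interval that is independent of $S$ and is either empty or ends at $t(d)$.
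\end{lemma}

\begin{proof}
Let $U$ be the quantile of the events ``$S$ hits $[s,t(d)]$''. If $U\le h_\eta(1-r_d)$, serve $d$ by the latest possible order. If $h_\eta(\bar x^d_{s+1})<U\le h_\eta(\bar x^d_s)$, then $S$ hits $[s,t(d)]$, so the holding cost is at most $H^d_s$. This range has length at most $(1+\eta)x^d_s$. Once the coin is fixed, the service event is empty or is one of the events of the chain.
\end{proof}

\section{The Algorithm}

For $X\subseteq[T]$, let $\LP(X)$ be the following program in the variables $y^i_s,x^d_s,r_d\in[0,1]$. Its constraints are the side constraints, the rejection limits, and
\[
y^i_s=0\ \ (s\notin X),\qquad r_d+\bar x^d_1=1,\qquad\bar x^d_s\le y^{i(d)}([s,t(d)]).
\]
Its objective is $\sum_iK_iy^i([T])+\sum_{d,s}H^d_sx^d_s+\sum_dp_dr_d$. We also write $\LP(X)$ for its optimal value. The algorithm uses two subroutines.

\begin{lemma}[Sampling a window]\label{lem:window}
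Given a feasible solution to the relaxation and an interval $J$ with $y(J)\le L$, we can sample a schedule on $J$ with $|X|\le2k$ such that, for all $i$ and all intervals $I\subseteq J$,
\[
\E|X|\le(1+\eps)y(J),\qquad\E|P^i|\le(1+\eps)y^i(J),\qquad\Pr[P^i\text{ hits }I]\ge z^i_I .
\]
\end{lemma}

\begin{lemma}[Completion]\label{lem:complete}
If $\LP(X)$ is feasible, then in polynomial time we can find a feasible solution of cost at most $K_0|X|+(1+\eps)\LP(X)+O(\eps)\Gamma$.
\end{lemma}

Let $M$ be a sufficiently large constant multiple of $C^3/\eps^{13}$. For each guess of the side information we proceed as follows.

\begin{itemize}
\item[(a)] \textbf{Small solutions.} Complete every set $X$ with $|X|\le M/\eps$ by Lemma~\ref{lem:complete}.
\item[(b)] \textbf{Windows.} Solve the relaxation. Cut $[T]$ from left to right into \emph{windows} $W_1,W_2,\dots$, closing a window as soon as its $y$-mass reaches $1/\eps$. Then $y(W_j)\le L$. The last timestep $b_j$ of $W_j$ is its \emph{anchor}. There are at most $\eps y([T])+1$ anchors.
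\item[(c)] \textbf{Sampling.} In each window, draw three schedules by Lemma~\ref{lem:window}. Keep the first, keep the second with probability $3/5$, and keep the third with probability $\eps$. A schedule that is not kept is replaced by the empty schedule. All choices are independent. Let $\omega_j$ be the resulting triple for $W_j$. Let $X(\omega)$ consist of the anchors and all general orders in these triples.
\item[(d)] \textbf{Repair.} Complete $X(\omega)\cup Y$ for every $Y\subseteq[T]$ with $|Y|\le M$.
\end{itemize}

\begin{theorem}\label{thm:repair}
Suppose that $\mathcal S^*$ has more than $M/\eps$ general orders. With probability at least $\eps/4$ there is a set $Y$ with $|Y|\le M$ such that
\[
K_0|X(\omega)\cup Y|+\LP(X(\omega)\cup Y)\le(1+O(\eps))\Gamma .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeat steps (c) and (d) $O(n/\eps)$ times, and return the cheapest feasible solution found. Include as a candidate the solution that places all orders and serves every demand point that can be served; it is feasible. If $\mathcal S^*$ has at most $M/\eps$ general orders, then step (a) completes its set of general orders at cost $(1+O(\eps))\Gamma$. Otherwise Theorem~\ref{thm:repair} and Lemma~\ref{lem:complete} apply. The running time is $n^{O(M/\eps)}$.
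\end{proof}

We now prove the two lemmas. Sections~\ref{sec:stitch} and~\ref{sec:limits} prove Theorem~\ref{thm:repair}.

\subsection{Sampling a Window}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The LP writes its point of $Q_J$ as $1-\delta$ times the mean of a distribution over schedules with $|X|\le k$, plus a vector $(\hat y,\hat y^i,\hat z)$ that is $\delta$ times a heavy point. Thus $\hat z^i_I\le\min(\delta,\hat y^i(I))$. Also $\delta k\le y(J)\le L$, so $\delta\le\eps/(L+2)$. Our schedule is the union of two independent parts.

With probability $1-\delta$, the first part is drawn from the given distribution. With probability $\delta$, it is the following fallback. Draw $X$ by systematic sampling from $y$, so that $|X|\le L+1$. Item type $i$ joins each $s\in X$ with probability $y^i_s/y_s$. In addition, with probability $\min(1,y^i(J))$ it joins all of $X$. The fallback has $\E|P^i|\le(L+2)y^i(J)$. If $y(I)\le1$, then $X$ has at most one element in $I$, so $P^i$ hits $I$ with probability at least $y^i(I)$. If $y(I)>1$, then $X$ hits $I$, so $P^i$ hits $I$ with probability at least $\min(1,y^i(J))$. Both bounds are at least $z^i_I$.

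For the second part, cut $J$ greedily into at most $2L+1$ cells of $\hat y$-mass at most $1$. Independently in each cell, select at most one timestep, choosing $s$ with probability $\hat y_s$. Item type $i$ joins it with probability $\hat y^i_s/\hat y_s$.

The three bounds on sizes follow. Write $z=z^i_I$ and $\hat z=\hat z^i_I$. For item type $i$, the second part misses $I$ with probability at most $e^{-\hat y^i(I)}\le1/(1+\hat z)$. The first part misses $I$ with probability at most $1-(z-\hat z)-\delta z$, which is at most $(1-z)(1+\hat z)$ because $\hat z\le\delta$. The product is at most $1-z$.
\end{proof}

\subsection{Completing a Set of General Orders}

Lemma~\ref{lem:complete} plays the role of the iterative rounding theorem of \cite{SSGS}. We give a short independent proof; its last step is taken from there.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Solve $\LP(X)$. For each cheap item type $i$, cut $[T]$ into \emph{pieces}, closing a piece as soon as its $y^i$-mass reaches $1/\eps$. Every piece but the last ends at a timestep of $X$, and we place an item order there. These orders cost at most $\eps\LP(X)$ in total.

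Within each piece, apply systematic sampling to $y^i$. Each of the at most $T+1$ outcomes has at most $1/\eps+2$ orders. Together with the order that ends the previous piece, this random set satisfies the hypothesis of Lemma~\ref{lem:serve} with $\eta=0$, for every demand point of type $i$ with deadline in the piece. Conditioning on an outcome gives a fractional service of these demand points, and hence a cost and a vector of $C$ rejected weights. An expensive item type is treated as one piece with one outcome.

Now consider the LP that chooses a convex combination of outcomes for each piece and minimizes cost subject to the $C$ limits. Its value is at most $\LP(X)$. In a basic optimal solution, at most $C$ pieces use more than one outcome, and these pieces use at most $2C$ outcomes in total. Place the orders of all outcomes used. The extra cost is at most $2C(1/\eps+2)\Lambda=O(\eps)\Gamma$.

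The orders are now integral. Move all service to the latest possible order. A demand point that is served fractionally is not special, so its holding cost is at most $\Lambda$. Optimize the service fractions of these demand points subject to the $C$ limits. A basic optimal solution has at most $C$ fractional values. Serving those demand points fully adds at most $C\Lambda$.
\end{proof}

\section{Stitching the Windows Together}\label{sec:stitch}

This section concerns one item type and a run of consecutive windows $W_1,\dots,W_h$. No LP variable appears in it. Let $P_j$ and $P'_j$ be the item orders in the first and second schedules of $W_j$. Thus $P'_j$ is an independent copy of $P_j$ with probability $3/5$, and is empty otherwise. Define the \emph{mass} of a window and the \emph{length} of an interval by
\[
m_j=\Pr[P_j\ne\emptyset],\qquad\ell(I)=\sum_j\Pr[P_j\text{ hits }I].
\]

\begin{theorem}\label{thm:stitch}
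Using additional independent coins, one can choose sets $Z_j\in\{P_j,P'_j,\emptyset\}$ and a set $\mathcal F\subseteq\{b_1,\dots,b_{h-1}\}$ of \emph{fill-in} orders such that
\begin{itemize}
\item each $Z_j$ has the same distribution as $P_j$;
\item $\E|\mathcal F|\le\frac35\sum_jm_j$;
\item $\mathcal F\cup\bigcup_jZ_j$ hits every interval $I\subseteq\bigcup_jW_j$ with probability at least $\min(1,\ell(I))$.
\end{itemize}
\end{theorem}

For intuition, suppose that all masses are tiny. Non-empty samples then arrive like a Poisson process of rate $8/5$ per unit length, and we may use them only at rate $1$. We accept a sample when the time since the last order is among the longest $5/8$ of its distribution. Long gaps then die out at rate $8/5$, and fill-ins at rate $1/(e-1)<3/5$ suffice to remove the gaps longer than $1$. A window of large mass has no anchor in its interior, which makes additional fill-ins necessary later. On the other hand, it is less likely to be empty than a Poisson stretch of the same length. The analysis pays for the first effect with the second.

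\subsection{Definitions and Facts}

Let $a=8/5$ and $\beta=1/(e-1)=0.58197\ldots$. For $u\in[0,1]$ put
\[
q(u)=(1-u)(1-\tfrac35u)\le e^{-au},\qquad
\Theta(u)=\begin{cases}\beta(e^{au}-1)/a&\text{if }u\le1/a,\\ u&\text{if }u\ge1/a,\end{cases}\qquad
\Delta(u)=u-\Theta(u).
\]
The function $\Delta$ is concave and non-negative on $[0,1/a]$, and vanishes from $1/a$ on. Its maximum is $\Delta^*=0.07706\ldots$, attained at $u^*=\ln(1/\beta)/a=0.33832\ldots$. Since $e^{-au}\Theta'(u)$ is non-increasing,
\begin{equation}\label{eq:shift}
e^{-am}\big(\Theta(u+m)-\Theta(m)\big)\le\Theta(u).
\end{equation}
For a mass $m\in(0,1]$ define
\[
\sigma=\frac{m}{1-q(m)}=\frac1{a-\frac35m},\qquad\gamma=\frac{\sigma-m}2 .
\]
Then $\max(m,1/a)\le\sigma\le1$. The following lemma collects all the numerical facts that we need. It is proved in Section~\ref{sec:numbers}.

\begin{lemma}\label{lem:numbers}
Let $m\in(0,1]$. Put $y_m=1-m$ if $m\le0.66$, and $y_m=0$ otherwise. There is a function $\lambda_m\ge0$ on $[0,\infty)$ with the following properties.
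\begin{itemize}
\item[(i)] If $y_m\le y\le1/a$ and $0\le u\le y$, then $\Theta(u)+\int_0^ue^{aw}\lambda_m(w)\,dw\ge y-e^{au}(y-u)$.
\item[(ii)] $\int_0^mq\,d\Theta+(\Delta^*-\gamma)_++\int_0^\infty\lambda_m\le\frac35m$.
\item[(iii)] If $m\le0.66$, then $\Delta(u)\le q(m)\Theta(m)$ for all $u\ge\sigma-m$.
\end{itemize}
\end{lemma}

\subsection{The Stitching Rule}

We process the windows from left to right, skipping those of mass $0$. We maintain a deterministic function $\lambda\ge0$, initially zero, which records future fill-ins that have already been paid for. It defines the increasing function
\[
\theta(u)=\Theta(u)+\int_0^ue^{aw}\lambda(w)\,dw .
\]
Window $W_j$, of mass $m=m_j$, is processed as follows.

\begin{itemize}
\item[1.] \textbf{Quantiles.} Let $U$ be the quantile of the events ``no order chosen so far lies in $[s,b_{j-1}]$''. A small $U$ means a long wait. The variable $U$ is independent of $P_j$ and $P'_j$. Give each non-empty sample a \emph{position} $V\in(0,m]$, namely the quantile of the events that it hits the prefixes of $W_j$, computed under the distribution of $P_j$. Given that a sample is non-empty, its position is uniform. For $u\le m$, the probability that no sample has position at most $u$ is $q(u)$.
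\item[2.] \textbf{Choosing a sample.} If $U>\sigma$, or if both samples are empty, let $Z_j=\emptyset$. Otherwise, if exactly one sample is non-empty, take it. If both are non-empty, with positions $V_1<V_2$, take the one at $V_1$ if $U$ lies in $(V_1-\gamma,V_2]$ modulo $\sigma$, and the one at $V_2$ otherwise.
\item[3.] \textbf{Filling in.} Let
\[
\vartheta(u)=\min\big(u,\max(\theta(u),u-\gamma)\big),\qquad\tau=\min(\theta(m),\sigma).
\]
If $j>1$, add $b_{j-1}$ to $\mathcal F$ when $Z_j$ has position $V$ and $U\le\vartheta(V)$, or when $Z_j=\emptyset$ and $U\le\tau$.
\item[4.] \textbf{Updating.} Replace $\lambda(w)$ by $\lambda(w+m)+\lambda_m(w)$.
\end{itemize}

\subsection{Analysis}

\begin{lemma}\label{lem:law}
$Z_j$ has the distribution of $P_j$, and its position has density $1$ on $(0,m]$.
\end{lemma}

\begin{proof}
The event that exactly one sample is non-empty and lies at $V$ has density $a-\frac65m$. That sample is taken with probability $\sigma$. The event that both are non-empty and one lies at $V$ has density $\frac65m$. If the other lies at $V'$, then the one at $V$ is taken with probability $\gamma+((V'-V)\bmod m)$. Since $V'$ is uniform, this averages to $\gamma+m/2=\sigma/2$. The total density is $\sigma(a-\frac35m)=1$. The choice depends on the samples only through their positions, so given its position, $Z_j$ has the correct distribution.
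\end{proof}

\begin{lemma}\label{lem:fill}
$\E|\mathcal F|\le\frac35\sum_jm_j$.
\end{lemma}

\begin{proof}
Suppose that some sample is non-empty, and let $V_1$ be the smallest position. We claim that a fill-in requires $U\le\vartheta(V_1)$. There is no fill-in if $U>\sigma$, and the claim is clear if the sample at $V_1$ is taken. If the sample at $V_2$ is taken and $U\le\vartheta(V_2)\le V_2$, then step 2 implies $U\le V_1-\gamma\le\vartheta(V_1)$.

Since $\theta(u)\ge u-\Delta^*$, we have $\vartheta\le\theta+(\Delta^*-\gamma)_+$. Integrating by parts and using $q(u)\le e^{-au}$, the probability of a fill-in is at most
\[
\int_0^m\vartheta\cdot(-q')+q(m)\theta(m)\le\int_0^mq\,d\theta+(\Delta^*-\gamma)_+\le\int_0^mq\,d\Theta+\int_0^m\lambda+(\Delta^*-\gamma)_+ .
\]
Step 4 changes the potential $\int_0^\infty\lambda$ by $\int_0^\infty\lambda_m-\int_0^m\lambda$. By Lemma~\ref{lem:numbers}(ii), the fill-in probability plus this change is at most $\frac35m$. The potential starts at $0$ and is never negative.
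\end{proof}

It remains to bound the hitting probabilities. Just before $W_j$ is processed, associate with each timestep $s\le b_{j-1}$ the numbers
\[
y=1-\ell([s,b_{j-1}]),\qquad v=\Pr[\text{no order chosen so far lies in }[s,b_{j-1}]].
\]

\begin{definition}[Safe timestep]
The timestep $s$ is \emph{safe} if $v=0$, or if $y>0$ and one of the following holds:
\begin{itemize}
\item[(A)] $v\le\Theta(y)$;
\item[(B)] $y\le1/a$, and $v-\theta(u)\le e^{au}(y-u)$ for all $u\in[0,y]$.
\end{itemize}
\end{definition}

Both (A) and (B) imply $v\le\min(y,\theta(y))$; for (B), take $u=0$ and $u=y$.

\begin{lemma}\label{lem:safe}
After each window is processed, all timesteps up to its anchor are safe.
\end{lemma}

\begin{proof}
We use induction, and mark by a tilde the values after $W_j$ is processed. By Lemma~\ref{lem:numbers}(i) and the definition of $\Theta$,
\begin{equation}\label{eq:new}
\text{a timestep with $\tilde v\le\tilde y$ and $\tilde y\ge y_m$ is safe.}
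\end{equation}
A timestep of $W_j$ has $\tilde v=\tilde y\ge1-m$ by Lemma~\ref{lem:law}, so it is safe.

Now take an earlier timestep with $v>0$. Then $\tilde y=y-m$. The interval $[s,b_j]$ is missed exactly when $\tau<U\le v$ and $Z_j=\emptyset$. Hence
\[
\tilde v=q(m)\big(\min(v,\sigma)-\tau\big)_++(v-\sigma)_+\le(v-\tau)_+ .
\]
Note that $\tau\ge\Theta(m)$, because $\Theta(m)\le m\le\sigma$. If $y\le m$, then $v\le\min(y,\theta(y))\le\tau$, so $\tilde v=0$. Assume from now on that $y>m$.

\textbf{Case 1:} $m>0.66$. Then $\tau\ge m$, so $\tilde v\le\tilde y$, and \eqref{eq:new} applies.

\textbf{Case 2:} $m\le0.66$ and (A) holds. If $v\le\sigma$, then $\tilde v\le e^{-am}(\Theta(y)-\Theta(m))\le\Theta(\tilde y)$ by \eqref{eq:shift}. If $v>\sigma$, then $y>\sigma$. Using $\sigma(1-q(m))=m$ and Lemma~\ref{lem:numbers}(iii),
\[
\tilde v=v-m-q(m)\tau\le\tilde y-q(m)\Theta(m)\le\tilde y-\Delta(\tilde y)=\Theta(\tilde y).
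\]

\textbf{Case 3:} (B) holds. Then $v\le1/a\le\sigma$, so either $\tilde v=0$ or $\tilde v\le e^{-am}(v-\theta(m))$. Step 4 and \eqref{eq:shift} give $\tilde\theta(u)\ge e^{-am}(\theta(u+m)-\theta(m))$. So if $\tilde v>0$, then for all $u\in[0,\tilde y]$,
\[
\tilde v-\tilde\theta(u)\le e^{-am}\big(v-\theta(u+m)\big)\le e^{au}(\tilde y-u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stitch}]
Lemmas~\ref{lem:law} and~\ref{lem:fill} give the first two claims, and the third for intervals inside one window. Let $I=[s,t]$ with $s\le b_{j-1}$ and $t\in W_j$. Let $y,v$ be the numbers associated with $s$ before $W_j$ is processed, and let $u=\Pr[P_j\text{ hits }I]$. Since $1-\ell(I)=y-u$, we must show that $I$ is missed with probability at most $(y-u)_+$. We may assume that $v>0$.

If $I$ is missed, then $U\le v$, there is no fill-in at $b_{j-1}$, and $Z_j$ is empty or has position $V>u$. If $y\le m$, then $v\le\vartheta(y)$ and $v\le\tau$. A miss therefore requires $u<V<y$, which has probability $(y-u)_+$. If $y>m$, then a miss with $Z_j=\emptyset$ has probability at most $\tilde v\le y-m$, and $u<V\le m$ has probability $m-u$. The sum is at most $y-u$.
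\end{proof}

\subsection{Obtaining the Constant}\label{sec:numbers}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
We begin with (iii). Suppose that $m\le0.2$. By concavity, $\Delta(u)\le\beta(1/a-u)_+$. Also $\sigma\ge1/a+\frac35m/a^2$, so $\Delta(u)\le0.77\beta m$ for $u\ge\sigma-m$. On the other hand,
\[
q(m)\Theta(m)\ge(1-m)(1-0.6m)(1+0.8m)\beta m\ge0.8\beta m .
\]
Suppose next that $0.2\le m\le0.66$. The log-concave function $mq(m)$ exceeds $0.1355$ at both endpoints, so $q(m)\Theta(m)\ge\beta mq(m)>0.078>\Delta^*$.

For (i) and (ii), let $\Phi(m)=\int_0^mq\,d\Theta$. This function is concave, since $\Phi'$ is the product of the non-negative, non-increasing functions $q(m)e^{am}$ and $e^{-am}\Theta'(m)$. For $m\le1/a$,
\[
\Phi(m)=\beta\Big(e^{am}\big(\tfrac38m^2-\tfrac{47}{32}m+\tfrac{395}{256}\big)-\tfrac{395}{256}\Big).
\]
We have $d\gamma/dm=(\frac35\sigma^2-1)/2<0$, and $\gamma>0.085$ at $m=0.66$. Hence $(\Delta^*-\gamma)_+=0$ for $m\le0.66$. The right side of (i) is non-increasing in $y$, and is at most $u$.

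\textbf{Case 1:} $m<3/8$. Take $\lambda_m=0$. Then (i) is vacuous, and $\Phi(m)\le\beta m$ gives (ii).

\textbf{Case 2:} $3/8\le m\le0.66$. On $[0,1/a]$ define
\[
g(u)=e^{-au}\Delta(u)=(u+\beta/a)e^{-au}-\beta/a,\qquad\text{so that}\qquad g'(u)=e^{-au}(1-\beta-au).
\]
The function $g$ is concave and non-negative. Its maximum is $g^*=(e^{\beta-1}-\beta)/a$, attained at $u_0=(1-\beta)/a$. Note that $u_0<u^*<0.34\le y_m$. Take
\[
\lambda_m(w)=\frac{g(y_m)}{g^*}\big(1-\beta-a(y_m-w)\big)_+\quad\text{for }w\le y_m,
\]
and $\lambda_m(w)=0$ for $w>y_m$. Write $E(u)=\int_0^ue^{aw}\lambda_m(w)\,dw$.

For $u\le y_m$ it suffices to check (i) at $y=y_m$, where it reads
\[
E(u)\ge e^{ay_m}\big(g(y_m)-g(y_m-u)\big).
\]
If $y_m-u\ge u_0$, the right side is at most $0$. Otherwise $E(u)=e^{ay_m}\frac{g(y_m)}{g^*}\big(g^*-g(y_m-u)\big)$, and the inequality follows from $g(y_m)\le g^*$. For $u>y_m$ we have $E(u)=\Delta(y_m)\ge\Delta(u)$, so the left side of (i) is at least $u$.

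Next,
\[
\int_0^\infty\lambda_m=\frac{(1-\beta)^2}{2(e^{\beta-1}-\beta)}\,g(y_m)\le1.145\,g(1-m).
\]
So (ii) follows if the convex function $\psi(m)=0.6m-\Phi(m)-1.145\,g(1-m)$ is non-negative on $[3/8,0.66]$. The formulas above give $\Phi(0.54)=0.288417\ldots$ and $g(0.46)=0.030855\ldots$, and
\[
\psi(0.54)>0.00025,\qquad-0.004<\psi'(0.54)<0,\qquad\psi'(0.55)>0.008 .
\]
By convexity, the minimum of $\psi$ lies in $[0.54,0.55]$ and is at least $0.00025-0.004\cdot0.01>0$.

\textbf{Case 3:} $m>0.66$. Take $\lambda_m(w)=(e^{-aw}-\beta)_+$. The integral in (i) equals $\Delta(\min(u,u^*))\ge\Delta(u)$, so (i) holds. Moreover,
\[
\int_0^\infty\lambda_m=\frac{1-\beta+\beta\ln\beta}a<0.0644,\qquad\Phi(0.66)\le\Phi(\tfrac58)+0.035\,q(\tfrac58)<0.3308 .
\]
The sum is less than $\frac35\cdot0.66=0.396$. As $m$ grows beyond $0.66$, the function $\Phi$ grows at rate at most $q(0.66)<0.21$. Since $\sigma>0.83$, the term $(\Delta^*-\gamma)_+$ grows at rate at most $0.3$. The total rate is below $3/5$, which proves (ii).
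\end{proof}

\section{Meeting the Rejection Limits Exactly}\label{sec:limits}

Let $\pi=\bigotimes_j\pi_j$ be the distribution of $\omega=(\omega_1,\omega_2,\dots)$ in step (c). It has finite support. Let $\omega^{(j)}$ be $\omega$ with its $j$th coordinate resampled independently. If $f$ is a function of $\omega$ and of some independent coins, its \emph{total influence} is $\sum_j\E\|f(\omega)-f(\omega^{(j)})\|$. Here both evaluations use the same coins, and the norm is Euclidean.

\subsection{A Rule with Small Influence}

\begin{lemma}\label{lem:rule}
There is a rule that, given $\omega$ and independent coins, places item orders and serves demand points with the following properties.
\begin{itemize}
\item[(i)] Cheap item types are ordered only in $X(\omega)$, and the side constraints hold almost surely. The expected sum of item ordering costs, holding costs and penalties is at most $1+O(\eps)$ times the corresponding part of the objective of the relaxation.
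\item[(ii)] If $i(d)$ is expensive, then $d$ is rejected with probability $r_d$, independently of $\omega$.
\item[(iii)] If $i(d)$ is cheap, then $d$ is rejected with probability at most $r_d-\frac\eps4r_d(1-r_d)$. The indicator of this event has total influence $O(\eps^{-2})\,r_d(1-r_d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Expensive item types use their guessed orders and Lemma~\ref{lem:serve} with $\eta=0$. Fix a cheap item type $i$, and let $P_j,P'_j,P''_j$ be its item orders in the three schedules of $\omega_j$. Define $m_j$ and $\ell$ as in Section~\ref{sec:stitch}. Lemma~\ref{lem:window} and the subadditivity constraints give $\ell(I)\ge z^i_I$ for every interval $I$.

\smallskip\noindent\textbf{Orders.} Group the windows into \emph{segments}, closing a segment as soon as its mass $\mu=\sum m_j$ reaches $1/\eps$. Thus $\mu\le2/\eps$. A window is \emph{active} if $P_j\cup P'_j\cup P''_j\ne\emptyset$, which has probability at most $2m_j$. Let $A$ be the number of active windows in a segment, so that $\E A\le2\mu$. In each segment we place
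\begin{enumerate}
\item a \emph{reset} order at its last anchor, unless it is the last segment;
\item the orders $\mathcal F\cup\bigcup_jZ_j$ of Theorem~\ref{thm:stitch}, applied to this segment;
\item the orders $\bigcup_jP''_j$;
\item if $A>\eps^{-2}$, also the orders $\bigcup_jP_j$, and orders at $b_j$ and (if $j>1$) at $b_{j-1}$ for each \emph{marked} window $W_j$. A window is marked if the running sum of masses in the segment reaches a new multiple of $1/2$ in it.
\end{enumerate}
There are at most $2\mu$ marked windows. Even after conditioning on any one window, $A>\eps^{-2}$ has probability at most $2\mu\eps^2\le4\eps$. Since $m_j\le\E|P_j|$, the expected number of orders over all segments is at most $(\frac85+O(\eps))\sum_j\E|P_j|\le(\frac85+O(\eps))y^i([T])$.

Let $S$ be the set of all these orders. The orders in 1 and 2 hit any interval $I$ with probability at least $\min(1,\ell(I))$. Independently, those in 3 hit it with probability at least $1-e^{-\eps\ell(I)}\ge\frac\eps2\min(1,\ell(I))$. Hence $S$ hits $I$ with probability at least $h_{\eps/4}(u)$ for every $u\le\min(1,\ell(I))$.

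Let $S^0\subseteq S$ consist of the resets and the sets $Z_j$ and $P''_j$. We claim that $S^0$ satisfies the same bound for $0<u\le\min(\eps/10,\ell(I))$. Retain each event ``$Z_j$ hits $I$'' independently with probability $u/\ell(I)$. The probabilities of the retained events sum to $u$. Since $Z_j\subseteq P_j\cup P'_j$, the probabilities of their pairwise intersections sum to at most $2u^2$. So $S^0$ hits $I$ with probability at least $u-2u^2+\frac\eps2u(1-u)\ge h_{\eps/4}(u)$.

\smallskip\noindent\textbf{Service.} Call $d$ \emph{low} if $1-r_d\le\eps/10$, and \emph{high} if $r_d\le\eps/10$. Serve $d$ by Lemma~\ref{lem:serve} with $\eta=\eps/4$, using $S^0$ if $d$ is low and $S$ otherwise. If $d$ is high, let $s_0$ be the latest timestep with $\bar x^d_{s_0}\ge1/2$, and also serve $d$ whenever $S$ hits $[s_0,t(d)]$. This additional service has probability at most $r_d$. It costs at most $H^d_{s_0}\le4\sum_sH^d_sx^d_s$, because $\sum_{s\le s_0}x^d_s\ge1/4$. This proves (i) and the first part of (iii).

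\smallskip\noindent\textbf{Influence.} The demand point $d$ is served exactly when $S^0$ or $S$ hits an interval $I$ chosen by an independent coin. Either $I$ contains a reset and is always hit, or it lies in the segment containing $t(d)$. So only the windows of this segment matter. Let $f$ be the indicator that $d$ is served, or the indicator that it is rejected. Resampling a window can change $f$ only if that window is active before or after the resampling. By symmetry, the total influence is therefore
\begin{equation}\label{eq:inf}
2\sum_j\Pr[f(\omega)=1,\ f(\omega^{(j)})=0]\le2\,\E[f\cdot(A+2\mu)].
\end{equation}
This is at most $8\mu$, which suffices if $d$ is neither low nor high. In the other two cases we show, for each fixed $I$, that $\E[fA]=O(\eps^{-2})\E f$ for a suitable choice of $f$. This is clear if $I$ contains a reset, so assume that it does not.

If $d$ is low, let $f$ indicate service. Then $f=1$ requires that one of the three samples of some window hits $I$. By independence of the windows, $\E[fA]\le2\ell(I)(1+2\mu)$. Also $\E[fA]\le2\mu$. Since $\E f\ge\frac\eps2\min(1,\ell(I))$, the claim follows. Averaged over $I$, we have $\E f\le2(1-r_d)$, and \eqref{eq:inf} gives the bound.

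If $d$ is high, let $f$ indicate rejection. Now $I\supseteq[s_0,t(d)]$, so $\ell(I)\ge1/2$, and $I$ meets a marked window $W_j$. If $I$ contains an anchor, then it contains $b_{j-1}$ or $b_j$, so $f=1$ implies $A\le\eps^{-2}$. Otherwise $I\subseteq W_j$, and
\[
\E[fA]\le\eps^{-2}\,\E f+(1+2\mu)\Pr[P_j\text{ misses }I].
\]
In this case $\E f\ge\frac25(1-\eps)\Pr[P_j\text{ misses }I]$, since the other two schedules of $W_j$ are both discarded with probability $\frac25(1-\eps)$. The claim follows again. Averaged over $I$, we have $\E f\le r_d$, and \eqref{eq:inf} gives the bound.
\end{proof}

\subsection{Sparsifying a Product Distribution}

Bounded total influence does not imply concentration. It does imply that the mean can be recovered approximately by adding a few alternatives to a random sample. The proof uses importance sampling, as in coreset constructions \cite{LS}, one coordinate at a time. We write $F(\nu)$ for the mean of $F$ under a distribution $\nu$.

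\begin{lemma}\label{lem:sparse}
Let $F$ be an $\mathbb R^C$-valued function of $\omega$ with total influence at most $B$, and let $\eta>0$. There is a random product distribution $\nu=\bigotimes_j\nu_j$, defined jointly with $\omega\sim\pi$, such that
\[
\E\nu=\pi,\qquad\E\|F(\nu)-F(\pi)\|^2\le2\eta B,\qquad\E\sum_j\big|\operatorname{supp}\nu_j\setminus\{\omega_j\}\big|\le\frac{(C+1)B}\eta .
\]
\end{lemma}

\begin{proof}
We generate the pairs $(\omega_j,\nu_j)$ in order. Each $\omega_j\sim\pi_j$ is independent of the past, and $\nu_j$ will have conditional mean $\pi_j$. This gives $\E\nu=\pi$. At step $j$ define
\[
G(\xi)=F(\nu_1,\dots,\nu_{j-1},\xi,\pi_{j+1},\dots)-F(\nu_1,\dots,\nu_{j-1},\pi_j,\pi_{j+1},\dots),\qquad e_j=\E_{\xi\sim\pi_j}\|G(\xi)\| .
\]
Then $G(\pi_j)=0$. Convexity of the norm gives $\sum_j\E e_j\le B$.

\textbf{Case 1:} $e_j>\eta$. The distributions $\rho$ with $G(\rho)=0$ form a polytope that contains $\pi_j$, and its vertices have at most $C+1$ atoms. Let $\nu_j$ be a random vertex with mean $\pi_j$.

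\textbf{Case 2:} $e_j\le\eta$. Call $\xi$ \emph{large} if $\|G(\xi)\|>\eta$. Select at most one large value, choosing $\xi$ with probability $\pi_j(\xi)\|G(\xi)\|/\eta$, and give it weight $\eta/\|G(\xi)\|$. Put the remaining weight on $\omega_j$ if $\omega_j$ is not large. Otherwise put it on a fresh sample from $\pi_j$ conditioned on not being large. Each large $\xi$ receives expected weight $\pi_j(\xi)$, and it follows that $\nu_j$ has mean $\pi_j$. Hence $\E\|G(\nu_j)\|\le e_j$. Also $\|G(\nu_j)\|\le2\eta$ always. The expected number of atoms other than $\omega_j$ is at most $2e_j/\eta$.

In both cases, given the past, $\E\|G(\nu_j)\|^2\le2\eta e_j$, and the expected number of atoms other than $\omega_j$ is at most $(C+1)e_j/\eta$. The vectors $G(\nu_j)$ from the successive steps are martingale differences with sum $F(\nu)-F(\pi)$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
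Use the rule of Lemma~\ref{lem:rule}. Let $F_c(\omega)$ be the rejected weight in feature $c$, averaged over the coins, and put
\[
D_c=\frac\eps4\sum_{d:\ i(d)\text{ cheap}}w^c_dr_d(1-r_d).
\]
Then $F_c(\pi)\le R_c-D_c$, and $F_c$ has total influence $O(\eps^{-3})D_c$. If $D_c=0$, then $F_c$ is constant on the support of $\pi$, and this feature needs no further attention. For the other features, the vector $F=(F_c/D_c)_c$ has total influence at most $B=O(C/\eps^3)$.

Apply Lemma~\ref{lem:sparse} with $\eta=\eps^2/(2B)$. By Markov's inequality, with probability at least $1-2\eps^2$ both of the following hold:
\begin{itemize}
\item $\|F(\nu)-F(\pi)\|\le1$, and hence $F_c(\nu)\le R_c$ for every $c$;
\item the $\nu_j$ have $O(C^3/\eps^{10})$ atoms in total besides the $\omega_j$.
\end{itemize}
Let $Y$ consist of the general orders in these additional atoms and the timesteps of the guessed item orders. Each atom has at most $6k=O(\eps^{-3})$ general orders, so $|Y|\le M$.

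Now run the rule on a sample from $\nu$. All its orders lie in $X(\omega)\cup Y$, and it meets the rejection limits in expectation. Its probabilities of ordering, serving and rejecting therefore form a feasible solution to $\LP(X(\omega)\cup Y)$.

For any $\nu$, let $\operatorname{cost}(\nu)$ be the expected item ordering, holding and penalty cost of the rule under $\nu$. Since $\E\nu=\pi$ and $\E|X(\omega)|\le(\frac85+O(\eps))y([T])+1$, Lemma~\ref{lem:rule}(i) gives
\[
\E\big[K_0|X(\omega)|+\operatorname{cost}(\nu)\big]\le(1+O(\eps))\Gamma+K_0 .
\]
This non-negative variable is at most $1+\eps$ times its mean with probability at least $\eps/2$. So all three events hold with probability at least $\eps/2-2\eps^2\ge\eps/4$. Finally, $K_0(M+1)\le2\eps\Gamma$, because $\mathcal S^*$ has more than $M/\eps$ general orders.
\end{proof}

\section{Hardness of Approximation}

This section proves Theorem~\ref{thm:hard}, and its notation is independent of the previous sections. Let
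\[
f(x)=\frac x{e^x-1},\qquad f(0)=1 .
\]
This function is convex and decreasing, and $\alpha=1+f(\alpha)$. In our instances, each item type sees the general orders at its own timesteps approximately as a Poisson process, of some rate $x$. The rejection limit forces the item types to use these orders at average rate $1$. They must also fill the gaps longer than $1$, at rate $f(x)$. Thus the general orders cost $x$ and the item orders cost $1+f(x)$, and the two cannot both be below $\alpha$.

We reduce from Label Cover. An instance is a biregular bipartite graph $(\mathcal U,\mathcal V,\mathcal E)$ with a map $\pi_e:\Sigma\to[k]$ on each edge. Vertices of $\mathcal U$ receive labels from $[k]$, and vertices of $\mathcal V$ from $\Sigma$. An edge $e=(u,v)$ is satisfied if $\pi_e$ maps the label of $v$ to the label of $u$. For every $\delta>0$ there are a constant $k$ and a finite set $\Sigma$ for which it is NP-hard to distinguish instances where all edges can be satisfied from those where at most a $\delta$ fraction can \cite{ALMSS,Raz,Feige}. By adding unused labels, we may assume that $k\ge1/\delta$.

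\subsection{The Reduction}

Each item type examines many neighbors of one vertex, as in Feige's reduction to set cover \cite{Feige}. It also works at a random time scale, an averaging device used for example by Drucker \cite{Drucker}.

Fix a large integer $L$, and put $B=kL$. Take a complete ordered $B$-ary tree of depth $B^2$. The timesteps are the triples $(\ell,v,\sigma)$, in lexicographic order, where $\ell$ is a leaf, $v\in\mathcal V$ and $\sigma\in\Sigma$. The timesteps with given $\ell$ and $v$ form the \emph{block} $(\ell,v)$. An item type is generated by the following experiment.
\begin{enumerate}
\item Choose a uniform depth in $\{0,\dots,B^2-1\}$ and a uniform node $\nu$ at that depth. Let $\nu_1,\dots,\nu_B$ be its children, in order.
\item Choose a uniform $u\in\mathcal U$ and a uniform permutation $g$ of $[k]$. Extend $g$ periodically to $[B]$.
\item Independently for each $j\in[B]$, choose a uniform leaf $\ell_j$ below $\nu_j$ and a uniform edge $e_j=(u,v_j)$ at $u$. Let $G_j=\{(\ell_j,v_j,\sigma):\pi_{e_j}(\sigma)=g(j)\}$.
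\end{enumerate}
We create $N$ item types, representing the outcomes in proportion to their probabilities. Since $B$ is a constant, $N$ is polynomial. Each item type has two kinds of demand points, all of weight $1$.
\begin{itemize}
\item For each timestep in $\bigcup_jG_j$ there is a \emph{soft} demand point that can be served only at that timestep.
\item For each $j\le B-k+1$ there are $R+1$ copies of a \emph{hard} demand point. It can be served from the start of block $(\ell_j,v_j)$ to the end of block $(\ell_{j+k-1},v_{j+k-1})$.
\end{itemize}
There are $NL|\Sigma|$ soft demand points, and we set the rejection limit to $R=NL|\Sigma|-NL$. A feasible solution must therefore serve a copy of every hard demand point, and at least $NL$ soft ones.

Define $\kappa\in(0,1)$ by $\kappa/(1-\kappa)=-f'(\alpha)$. Let $K_0$ be $\kappa$ divided by the number of blocks, and let $K_i=(1-\kappa)/(NL)$. Rounding these two numbers to rationals changes all costs by a factor arbitrarily close to $1$, so we ignore this.

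\begin{lemma}\label{lem:yes}
If all edges can be satisfied, there is a feasible solution of cost at most $1$.
\end{lemma}

\begin{proof}
In each block $(\ell,v)$, place a general order at the label of $v$. For a given item type, $G_j$ contains a general order whenever $g(j)$ is the label of $u$. This holds for exactly one of any $k$ consecutive indices $j$. Joining these $L$ orders serves all hard demand points of the item type, and $L$ soft ones.
\end{proof}

\subsection{Analysis}

For $\xi\in\{0,1\}^B$, let $\phi(\xi)$ be the largest number of disjoint runs of $k$ consecutive zeros in $\xi$. Changing one coordinate changes $\phi$ by at most $1$.

\begin{lemma}\label{lem:poisson}
For all $L$ and $x_0$ there is an $\eta>0$ with the following property. Let $k\ge1/\eta$, and let $p:[k]\to[0,\eta]$ have sum $x\le x_0$. Let $g$ be as above, and given $g$, let the $\xi_j$ be independent with means $p(g(j))$. Then $\E\phi(\xi)\ge Lf(x)-2$.
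\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$ in which $x$ converges to some $\bar x$. For a set $J$ of indices within one period, $\sum_{j\in J}p(g(j))$ has mean $x|J|/k$ and variance at most $\sum_lp(l)^2\le\eta x_0$. By the Poisson limit theorem, the set $\{j/k:\xi_j=1\}$ therefore converges in distribution to a Poisson process of rate $\bar x$ on $[0,L]$.

The points of this process cut $[0,L]$ into gaps. Almost surely no gap has integer length, unless there are no points, in which case there is one gap of length $L=\phi(0,\dots,0)$. Since $0\le\phi\le L$, it follows that $\E\phi(\xi)$ converges to the expected sum of the integer parts of the gap lengths. If $\bar x=0$, this limit is $L$. If $\bar x>0$, the corresponding sum on the whole line has density $\bar x\sum_{r\ge1}e^{-r\bar x}=f(\bar x)$ per unit length. Cutting the line into pieces of length $L$ loses at most $1$ per cut. In both cases the limit is at least $Lf(\bar x)-1$, a contradiction.
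\end{proof}

\begin{lemma}\label{lem:no}
Let $\delta$ be small enough in terms of $L$. If at most a $\delta$ fraction of the edges can be satisfied, then every feasible solution costs at least $\alpha-4/L$.
\end{lemma}

\begin{proof}
Consider a feasible solution of cost at most $2$. Let $X(\ell,v)\subseteq\Sigma$ describe its general orders in block $(\ell,v)$. For a tree node $\nu$, a vertex $u\in\mathcal U$ and a label $l\in[k]$, define
\[
p_{\nu,u}(l)=\Pr\big[l\in\pi_e(X(\ell,v))\big],\qquad x_{\nu,u}=\sum_lp_{\nu,u}(l),
\]
where $\ell$ is a uniform leaf below $\nu$ and $e=(u,v)$ is a uniform edge at $u$. Expectations below are over the experiment that generates an item type. By biregularity, the general ordering cost is at least $\kappa\,\E x_{\nu,u}$.

For an item type, let $\xi_j=1$ if $G_j$ contains a general order. A run of $k$ zeros corresponds to a hard demand point, and the item order that serves it serves no soft demand point. Disjoint runs require distinct item orders. Each served soft demand point requires an item order of its own. Hence
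\begin{equation}\label{eq:cost}
\text{cost}\ge\kappa\,\E x_{\nu,u}+(1-\kappa)\big(1+\E\phi(\xi)/L\big).
\end{equation}

\textbf{Children resemble their parent.} Given $\nu$, $u$ and $g$, the $\xi_j$ are independent with means $p_{\nu_j,u}(g(j))$. For fixed $u$ and $l$, the values $p_{\nu,u}(l)$ along a random root-to-leaf path form a martingale in $[0,1]$. Its $B^2$ squared increments have total expectation at most $1$. So the increment at a random depth has expected absolute value at most $1/B$, and
\[
\E\sum_{j=1}^B\big|p_{\nu_j,u}(g(j))-p_{\nu,u}(g(j))\big|\le1 .
\]
Let $\xi'$ have conditionally independent coordinates with means $p_{\nu,u}(g(j))$. Coupling $\xi$ and $\xi'$ coordinate by coordinate gives $\E\phi(\xi)\ge\E\phi(\xi')-1$.

\textbf{No label is popular.} Fix $\nu$. Label each $u$ by a maximizer of $p_{\nu,u}$. Choose a uniform leaf $\ell$ below $\nu$, and label each $v$ by a uniform element of $X(\ell,v)$, if there is one. The expected fraction of satisfied edges is at least
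\[
\sqrt\delta\,\Big(\E_u\max_lp_{\nu,u}(l)-\Pr_{\ell,v}\big[|X(\ell,v)|>1/\sqrt\delta\big]\Big),
\]
and it is at most $\delta$. The average of $|X(\ell,v)|$ over all blocks is at most $2/\kappa$. Averaging over $\nu$ and applying Markov's inequality gives $\E\max_lp_{\nu,u}(l)\le(1+2/\kappa)\sqrt\delta$.

\textbf{Combining the bounds.} Let $f_0(x)=f(\alpha)+f'(\alpha)(x-\alpha)$. Then $f_0\le f\le1$ on $[0,\infty)$. Let $x_0$ be the zero of $f_0$, and take $\eta$ from Lemma~\ref{lem:poisson}. Choose $\delta\le\eta$ so small that $\max_lp_{\nu,u}(l)>\eta$ has probability at most $1/L$. For every other pair $(\nu,u)$, the conditional mean of $\phi(\xi')$ is at least $Lf_0(x_{\nu,u})-2$. This follows from Lemma~\ref{lem:poisson} if $x_{\nu,u}\le x_0$, and is trivial otherwise. Therefore $\E\phi(\xi)\ge L\,\E f_0(x_{\nu,u})-4$.

By the choice of $\kappa$, the affine function $\kappa x+(1-\kappa)(1+f_0(x))$ is constant, and its value at $x=\alpha$ is $\alpha$. Substituting in \eqref{eq:cost} shows that the cost is at least $\alpha-4/L$.
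\end{proof}

Since $L$ is arbitrary, Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:hard}.

\end{document}
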